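\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\R{\mathbb R}
\def\G{\Gamma}
\def\ga{\gamma}
\def\si{\sigma}
\def\VV{\mathbf V}
\def\WW{\mathbf W}
\def\XX{\mathbf X}
\def\EN{\mathcal E}
\def\HN{\mathcal H}
\def\A{\mathcal A}

\title[Eikonal equations on networks]{A short proof of the global results for Eikonal Hamilton--Jacobi equations on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Siconolfi and Sorrentino on Eikonal Hamilton--Jacobi equations on a finite network. It covers the critical value, the Aubry set, uniqueness, the Hopf--Lax formulae and the regularity of subsolutions. Solutions are obtained from shortest paths. Uniqueness follows from the fact that every subsolution is a uniform limit of functions which, outside the Aubry set, are strict and can be used directly as test functions, also at the vertices. No discrete functional equation is needed, and nothing is taken from viscosity theory except the definitions.
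\end{abstract}

\maketitle

\section{Introduction}

A Hamilton--Jacobi equation on a network is a family of one-dimensional equations, one for each arc, which interact only at the vertices. For equations of Eikonal type, with unrelated quasiconvex Hamiltonians on the arcs, Siconolfi and Sorrentino \cite{SS} established a complete weak KAM picture. Global solutions exist at exactly one level, they are determined by their trace on an Aubry set, and they are given by Hopf--Lax formulae. Above that level the Dirichlet problem is well posed.

In this article we prove their Main Theorem by a shorter route and under the same hypotheses. In particular, loops and multiple arcs are allowed, and the Hamiltonians need not match at the vertices. The statement is given in Section \ref{summary}, together with a few necessary corrections to its wording.

The proof in \cite{SS} first solves the Dirichlet and state constraint problems on one arc, with a separate theory for closed arcs. It then shows that the equation is equivalent to a discrete functional equation, and develops existence and uniqueness for the latter. Finally it recovers the interior points of the arcs by a case analysis. We replace these steps by two observations.

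The first is that {\it strict subsolutions of class $C^1$ on each arc are test functions on the whole network}. Since the arcs are tested separately, no relation between the slopes at a vertex is required. Hence such a function cannot touch a solution from below outside the Aubry set. These functions approximate every subsolution, and the comparison principle follows at once. The same observation gives the uniqueness of the critical value and the PDE characterization of the Aubry set.

The second is that {\it any point can be made a vertex when computing distances}. The intrinsic distance between two arbitrary points is thus the length of a shortest path in a finite graph, and the last edge of that path verifies the solution property at its endpoint. This one argument covers vertices and interior points, closed and non-closed arcs, critical and supercritical levels.

\subsection{Previous related literature}
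The theorem, its setting, and the description of the Aubry set by cycles of zero length are due to \cite{SS}. We also borrow two devices from that paper: interpolation between the two extremal slopes on an arc, and convex combinations of distance functions. The intrinsic distance on a network, and the idea of testing only one arc at a vertex, go back to Schieborn and Camilli \cite{SC}. The test itself is Soner's state constraint condition \cite{Soner}. Other approaches to junction conditions can be found in \cite{IM,LS}.

Taking a convex combination with a strict subsolution in order to prove comparison is Ishii's idea \cite{Ishii}. Smooth subsolutions that are strict outside the Aubry set, their density, and their use for uniqueness come from the work of Fathi and Siconolfi on manifolds \cite{FS1,FS2}; see also \cite{Fathi}. Our point is that on a network this method is elementary, and is so well suited to the vertex condition that the discrete equation becomes unnecessary. The facts on graphs that we use are classical \cite[Chapter 8]{Sch}, and also underlie max-plus spectral theory \cite{BCOQ}.

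Among later works, Pozza \cite[Section 4.1]{Pozza} formulates the Dirichlet problem for closed sets meeting every static class, essentially as in Theorem \ref{dirichlet} below, and refers to \cite{SS} for the proof. Wang \cite{Wang} treats infinite networks. He keeps the one-dimensional Dirichlet theory and the discrete equation of \cite{SS}, and obtains uniqueness by following calibrated paths backward. None of the results cited here is used in our proofs.

\section{Preliminaries on Graph Theory}

Consider a finite directed graph with vertex set $\WW$, possibly with loops and multiple edges, in which every vertex can be reached from every other. Each edge $e$ has a real length $\ell(e)$. A {\it path} is a finite, possibly empty, sequence of concatenated edges, and its length is the sum of their lengths. A {\it cycle} is a nonempty path ending where it starts; repetitions are allowed. A {\it potential} is a function $f:\WW\to\R$ such that
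\begin{equation}\label{potential}
f(y)-f(x)\le \ell(e)\qquad\text{for every edge $e$ from $x$ to $y$.}
\end{equation}

A path with more than $|\WW|$ edges contains a cycle with at most $|\WW|$ edges, which can be cut out. In particular, the length of any cycle is a sum of lengths of cycles with at most $|\WW|$ edges.

\begin{Lemma}\label{graph}
Assume that all cycles have nonnegative length.
\begin{itemize}
\item[i)] There is a shortest path from any vertex $z$ to any vertex $x$. Its length $d(z,x)$ satisfies $d(z,z)=0$, and $d(z,\cdot)$ is a potential.
\item[ii)] For the potential $f=|\WW|^{-1}\sum_{z\in\WW}d(z,\cdot)$, inequality \eqref{potential} is strict on every edge that belongs to no cycle of zero length.
\end{itemize}
\end{Lemma}

\begin{proof}
Cutting out cycles does not increase length, so only finitely many paths compete. Appending an edge to a shortest path gives \eqref{potential} for $d(z,\cdot)$, and i) follows. If equality holds in \eqref{potential} for the average $f$, it holds for each $d(z,\cdot)$. For $z=y$ this reads $\ell(e)+d(y,x)=0$. Thus $e$, followed by a shortest path from $y$ to $x$, is a cycle of zero length.
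\end{proof}

\section{Setting}

\subsection{Embedded networks}
Let $\EN$ be a finite family of $C^1$ curves $\ga:[0,1]\to\R^N$ with nonvanishing derivative, called {\it arcs}. Each arc is injective, except that it may be {\it closed}, that is, $\ga(0)=\ga(1)$. Together with $\ga$, the family contains the inverse arc $\widetilde\ga(s)=\ga(1-s)$, and $\ga((0,1))$ meets no arc other than these two. The {\it network} $\G=\bigcup_{\ga\in\EN}\ga([0,1])$ is assumed connected. It is compact for its geodesic distance $d_\G$. The endpoints of the arcs form the set $\VV$ of {\it vertices}.

A {\it segment} is a restriction $\ga|_{[s,t]}$ with $s<t$. It goes from $\ga(s)$ to $\ga(t)$, and its inverse is $\widetilde\ga|_{[1-t,1-s]}$. By a {\it curve} we mean a finite, possibly empty, concatenation of segments.

For a finite set $\WW$ with $\VV\subset\WW\subset\G$, let $\XX_\WW$ be the graph with vertex set $\WW$ whose edges are the segments meeting $\WW$ exactly at their endpoints. The {\it underlying graph} of the network is $\XX=\XX_\VV$. Its edges are the arcs.

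\subsection{Hamiltonians on networks}
A Hamiltonian $\HN$ is a family of functions $H_\ga:[0,1]\times\R\to\R$, $\ga\in\EN$, with $H_{\widetilde\ga}(s,p)=H_\ga(1-s,-p)$. We assume:
\begin{itemize}
\item[\bf(H1)] $H_\ga$ is continuous;
\item[\bf(H2)] $H_\ga$ is coercive in $p$;
\item[\bf(H3)] for all $s$ and $a$, the set $\{p\mid H_\ga(s,p)\le a\}$ is convex, and its interior is $\{p\mid H_\ga(s,p)<a\}$.
\end{itemize}
Put $a_\ga=\max_s\min_pH_\ga(s,p)$. For a closed arc, let $c_\ga$ be the infimum of the levels $a$ for which $H_\ga=a$ has a viscosity subsolution in $(0,1)$ that is continuous on $[0,1]$ and has equal values at $0$ and $1$. Let $a_0$ be the largest of the $c_\ga$ for closed arcs and the $a_\ga$ for the other arcs. The last assumption is:
\begin{itemize}
\item[\bf(H4)] if $a_\ga=a_0$, then $s\mapsto\min_pH_\ga(s,p)$ is constant.
\end{itemize}

\subsection{The equation}
For $a\in\R$ we study
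\begin{equation}\label{HJ}\tag{$\HN Ja$}
\HN(x,Du)=a\qquad\text{on }\G .
\end{equation}
A function $\varphi$, of class $C^1$ near $s\in[0,1]$, is a {\it subtangent} (resp.\ {\it supertangent}) to $f$ at $s$ if $f-\varphi$ has a local minimum (resp.\ maximum) at $s$, relative to $[0,1]$.

\begin{Definition}\label{defsol}
Let $u\in C(\G,\R)$ and $x\in\G$.
\begin{itemize}
\item[i)] Suppose $x=\ga(s)$ with $0<s<1$. Then $u$ is a {\it subsolution at $x$} if $H_\ga(s,\varphi'(s))\le a$ for all supertangents $\varphi$ to $u\circ\ga$ at $s$. It is a {\it solution at $x$} if in addition $H_\ga(s,\varphi'(s))\ge a$ for all subtangents. Replacing $\ga$ by $\widetilde\ga$ gives the same conditions.
\item[ii)] Suppose $x\in\VV$. Then $u$ is a {\it solution at $x$} if there is an arc $\ga$ with $\ga(1)=x$ such that $H_\ga(1,\varphi'(1))\ge a$ for all subtangents $\varphi$ to $u\circ\ga$ at $1$.
\end{itemize}
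We call $u$ a {\it subsolution} if it is one at every point of $\G\setminus\VV$, and a {\it solution in} a set if it is one at every point of that set. A solution in $\G$ is called {\it global}.
\end{Definition}

\section{Strategy of the proof}

In Section \ref{local} we give each segment a length, and show that subsolutions are the functions whose increments do not exceed it. Where equality holds, the solution property follows.

In Section \ref{global} we apply Lemma \ref{graph} to these lengths. Item i) gives the critical value and the intrinsic distance. Item ii) gives a strict subsolution, and from it a dense family of test functions.

In Section \ref{back} we prove the comparison principle and solve the Dirichlet problem on a closed set. The Main Theorem is read off from these results in Section \ref{summary}.

\section{Local part: subsolutions on arcs}\label{local}

\subsection{Extremal slopes and lengths}
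We start with some routine consequences of the assumptions, proved in Appendix \ref{appendix}.

\begin{Lemma}\label{slopes}
Let $\ga\in\EN$.
\begin{itemize}
\item[i)] If $a<a_\ga$, then $H_\ga=a$ has no continuous subsolution in $(0,1)$. Hence $a_*:=\max_{\ga\in\EN} a_\ga\le a_0$.
\item[ii)] If $a\ge a_\ga$, then $\{p\mid H_\ga(s,p)\le a\}$ is a nonempty compact interval $[\si_a^-(s),\si_a^+(s)]$ whose endpoints are continuous in $(s,a)$. Moreover, $\si^+_a(s)$ is strictly increasing in $a$ and tends to $+\infty$ with $a$, uniformly in $s$.
\item[iii)] If $a\ge a_0$, then either $a>a_\ga$ and $\si^-_a<\si^+_a$ on $[0,1]$, or $a=a_\ga$ and $\si^-_a=\si^+_a$ on $[0,1]$.
\end{itemize}
\end{Lemma}

The functions $\si^\pm_a$ always refer to the arc denoted by $\ga$. For the rest of this section let $a\ge a_*$. We define the {\it length} of a segment by
\[
\ell_a\big(\ga|_{[s,t]}\big)=\int_s^t\si^+_a ,
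\]
and extend it additively to curves. The inverse of this segment has length $-\int_s^t\si_a^-$. Since the arcs are regular, $|\ell_a|$ is at most a constant $C_a$ times the Euclidean length.

\begin{Lemma}\label{dominated}
A function $u:\G\to\R$ is a subsolution if and only if every segment $\ga|_{[s,t]}$ satisfies
\begin{equation}\label{dom}
u(\ga(t))-u(\ga(s))\le\int_s^t\si^+_a .
\end{equation}
In that case $u$ is $C_a$-Lipschitz and $\si_a^-\le(u\circ\ga)'\le\si_a^+$ a.e.\ on each arc. For \eqref{dom} to hold on a given segment, it suffices that $u$ be continuous and a subsolution at the points of $\ga((s,t))$.
\end{Lemma}

\begin{proof}
We begin with the last assertion. Set $h(\tau)=u(\ga(\tau))-\int_0^\tau\si_a^+$. All supertangents to $h$ in $(s,t)$ have nonpositive slope. Suppose that $h(r)>h(s)$ for some $r\in(s,t)$. For small $\varepsilon>0$, the function $h(\tau)-\varepsilon/(t-\tau)$ attains its maximum over $[s,t)$ at a point other than $s$. This gives a supertangent with positive slope, a contradiction. So $h(r)\le h(s)$, and letting $r\to t$ yields \eqref{dom}.

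Conversely, \eqref{dom} for a segment and its inverse says that the increment of $u$ lies between $\int_s^t\si_a^-$ and $\int_s^t\si_a^+$. This gives the Lipschitz and a.e.\ bounds. If $\varphi$ is a supertangent to $u\circ\ga$ at $\tau\in(0,1)$, left difference quotients give $\varphi'(\tau)\le\si^+_a(\tau)$, and right ones give $\varphi'(\tau)\ge\si^-_a(\tau)$. Hence $H_\ga(\tau,\varphi'(\tau))\le a$.
\end{proof}

\subsection{Calibrated curves}
Summing \eqref{dom}, we see that a subsolution $u$ satisfies $u(x)-u(y)\le\ell_a(\xi)$ for every curve $\xi$ from $y$ to $x$. If equality holds, we say that $u$ {\it calibrates} $\xi$. Equality must then hold on every segment $\ga|_{[s,t]}$ contained in $\xi$, so $u\circ\ga$ is a primitive of $\si_a^+$ on $[s,t]$.

\begin{Lemma}\label{calibrated}
If a subsolution $u$ calibrates a segment ending at $x$, then $u$ is a solution at $x$.
\end{Lemma}

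\begin{proof}
Let the segment be $\ga|_{[s,t]}$; note that $t=1$ if $x\in\VV$. A subtangent $\varphi$ to $u\circ\ga$ at $t$ satisfies
\[
\varphi(t)-\varphi(r)\ge u(\ga(t))-u(\ga(r))=\int_r^t\si_a^+
\]
for $r<t$ close to $t$. Thus $\varphi'(t)\ge\si_a^+(t)$, and $H_\ga(t,\varphi'(t))\ge a$ by (H3).
\end{proof}

\subsection{From graphs to the network}
We give the edges of $\XX_\WW$ the lengths $\ell_a$.

\begin{Lemma}\label{extension}
Every potential $f$ on $\XX_\WW$ extends to a subsolution $u$ such that, on each edge $\ga|_{[s,t]}$, the function $u\circ\ga$ is $C^1$ and
\[
(u\circ\ga)'=(1-\theta)\,\si_a^-+\theta\,\si_a^+
\]
for a constant $\theta\in[0,1]$ depending on the edge. If \eqref{potential} is strict for both the edge and its inverse, then $0<\theta<1$.
\end{Lemma}

\begin{proof}
Inequality \eqref{potential} for the edge and its inverse reads
\[
\int_s^t\si_a^-\le f(\ga(t))-f(\ga(s))\le\int_s^t\si_a^+ .
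\]
Choose $\theta$ so that the middle term equals $\int_s^t[(1-\theta)\si_a^-+\theta\si_a^+]$, and define $u$ on the edge by integrating from $f(\ga(s))$. Do this for one edge in each pair of inverse edges; on the other, the formula holds with $1-\theta$. The resulting function extends $f$ and satisfies \eqref{dom}.
\end{proof}

\section{Global part: critical value, distance and test functions}\label{global}

\subsection{The critical value and the Aubry set}
For $a\ge a_*$, let $m(a)$ be the least length $\ell_a$ of a cycle of $\XX$ with at most $|\VV|$ edges. There are finitely many such cycles. So, by Lemma \ref{slopes}, $m$ is continuous, strictly increasing and unbounded above. We define the {\it critical value} by
\[
c=\min\{a\ge a_*\mid m(a)\ge0\}.
\]
A cycle of $\XX$ with $\ell_a=0$ is called {\it null} at level $a$.

\begin{Proposition}\label{critical}
Equation \eqref{HJ} has subsolutions if and only if $a\ge c$, and we have $c\ge a_0$. Null cycles exist at level $c$ and at no higher level.
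\end{Proposition}

\begin{proof}
If there is a subsolution, then $a\ge a_*$ by Lemma \ref{slopes}, and $m(a)\ge0$ by \eqref{dom}. Thus $a\ge c$. If $a\ge c$, all cycles have nonnegative length, and Lemmas \ref{graph} and \ref{extension} provide a subsolution. A subsolution at level $c$ has equal values at the two ends of a closed arc, so $c\ge c_\ga$ for such arcs. Hence $c\ge a_0$.

If $a>c$, then $m(a)>0$ and all cycles have positive length. If $c>a_*$, then $m(c)=0$ by continuity. If $c=a_*$, then $c=a_\ga$ for some $\ga$. By Lemma \ref{slopes} iii), $\ga$ followed by $\widetilde\ga$ is then a null cycle.
\end{proof}

From now on $a\ge c$. Let $\A_a\subset\G$ be the union of the supports of the null cycles at level $a$. It is closed, and it is empty exactly when $a>c$. The {\it Aubry sets} are
\[
\A^*_\XX=\{\ga\in\EN\mid\ga\text{ belongs to a null cycle at level }c\},\qquad
\A_\G=\A_c,\qquad\A_\XX=\A_c\cap\VV .
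\]
Directly from the definition of calibration,
\begin{equation}\label{null}
\text{every subsolution calibrates every null cycle.}
\end{equation}

\subsection{The intrinsic distance}
Let $S_a(y,x)$ be the infimum of $\ell_a$ over all curves from $y$ to $x$.

\begin{Proposition}\label{distance}
If $\WW\supset\VV$ is finite and contains $x$ and $y$, then $S_a(y,x)$ is attained by a shortest path of $\XX_\WW$. The function $S_a$ is Lipschitz, and $S_a(y,\cdot)$ is the maximal subsolution vanishing at $y$.
\end{Proposition}

\begin{proof}
Since subsolutions exist, closed curves have nonnegative length. Hence Lemma \ref{graph} applies to $\XX_\WW$, and $d(y,\cdot)$ extends to a subsolution $u$ by Lemma \ref{extension}. Every curve from $y$ to $x$ has length at least $u(x)-u(y)=d(y,x)$. Therefore $S_a(y,x)=d(y,x)$. In particular, $S_a$ is finite and $S_a(y,y)=0$.

Concatenation of curves gives the triangle inequality. Together with $S_a\le C_a\,d_\G$, it shows that $S_a$ is Lipschitz. It also gives \eqref{dom} for $S_a(y,\cdot)$. Finally, every subsolution $v$ satisfies $v(x)-v(y)\le S_a(y,x)$.
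\end{proof}

\subsection{Strict functions}
We call an arc $\ga$ {\it free} if $\ga((0,1))\cap\A_a=\emptyset$, that is, if neither $\ga$ nor $\widetilde\ga$ belongs to a null cycle. Every arc containing a point of $\G\setminus\A_a$ is free. On a free arc, $\si_a^-<\si_a^+$ throughout $[0,1]$. Otherwise, by Lemma \ref{slopes} iii), $\ga$ followed by $\widetilde\ga$ would be null.

\begin{Definition}
A function $\phi\in C(\G,\R)$ is {\it strict} if, for every free arc $\ga$, we have $\phi\circ\ga\in C^1([0,1])$ and $\si_a^-<(\phi\circ\ga)'<\si_a^+$ on $[0,1]$. By (H3), these inequalities mean that $H_\ga(s,(\phi\circ\ga)'(s))<a$.
\end{Definition}

\begin{Proposition}\label{strict}\hfill
\begin{itemize}
\item[i)] There is a strict subsolution $w$ with $w\circ\ga\in C^1([0,1])$ for all $\ga\in\EN$.
\item[ii)] Every subsolution $v$ is a uniform limit of strict functions.
\end{itemize}
\end{Proposition}

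\begin{proof}
For i), take the potential on $\XX$ given by Lemma \ref{graph} ii) and extend it by Lemma \ref{extension}. On each free arc $0<\theta<1$, so the extension is strict.

For ii), fix $\delta>0$ such that $\si_a^-+\delta\le(w\circ\ga)'\le\si_a^+-\delta$ on all free arcs, and let $\lambda\in(0,1)$. Choose one orientation $\ga$ of each free arc. Approximating $(v\circ\ga)'$ in $L^1$ and then truncating, we find a continuous $q$ with
\[
\si_a^-\le q\le\si_a^+,\qquad\int_0^1|(v\circ\ga)'-q|\le\lambda\delta .
\]
Put $\kappa=\int_0^1[(v\circ\ga)'-q]$, so that $|\kappa|\le\lambda\delta$. Define
\[
f(\ga(s))=v(\ga(0))+\int_0^s(q+\kappa)
\]
on the free arcs, and $f=v$ elsewhere. By the choice of $\kappa$ we have $f=v$ on $\VV$, so $f$ is well defined and continuous. Moreover, $|f-v|\le2\lambda\delta$. On a free arc, the function $\phi=(1-\lambda)f+\lambda w$ is $C^1$ and
\[
(\phi\circ\ga)'\le(1-\lambda)(\si_a^++\lambda\delta)+\lambda(\si_a^+-\delta)=\si_a^+-\lambda^2\delta .
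\]
Likewise $(\phi\circ\ga)'\ge\si_a^-+\lambda^2\delta$. So $\phi$ is strict, and $\phi\to v$ uniformly as $\lambda\to0$.
\end{proof}

\section{Solutions on the network}\label{back}

\subsection{Comparison principle}

\begin{Lemma}\label{test}
If $\phi$ is strict and $u$ is a solution at a point $x\notin\A_a$, then $\phi-u$ does not attain its maximum at $x$.
\end{Lemma}

\begin{proof}
Suppose it does. Whenever $\ga(s)=x$, the arc $\ga$ is free, and $\phi\circ\ga$ is a subtangent to $u\circ\ga$ at $s$ with $H_\ga(s,(\phi\circ\ga)'(s))<a$. This contradicts Definition \ref{defsol}, whether or not $x$ is a vertex.
\end{proof}

\begin{Theorem}\label{comparison}
Let $K\subset\G$ be closed, possibly empty. Let $u$ be a solution in $\G\setminus K$ and $v$ a subsolution. Then $K\cup\A_a\neq\emptyset$ and
\[
\max_\G\,(v-u)=\max_{K\cup\A_a}(v-u).
\]
\end{Theorem}

\begin{proof}
By Lemma \ref{test}, the assertion holds with any strict function in place of $v$. Now pass to the limit using Proposition \ref{strict} ii).
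\end{proof}

\subsection{Representation formulae and uniqueness}
A function $g$ on a set $K\subset\G$ is an {\it admissible trace} at level $a$ if
\begin{equation}\label{admissible}
g(x)-g(y)\le S_a(y,x)\qquad\text{for all }x,y\in K .
\end{equation}
Admissible traces are Lipschitz, and the trace of any subsolution is admissible.

\begin{Theorem}\label{dirichlet}
Let $g$ be admissible on a nonempty closed set $K$, and put
\begin{equation}\label{HL}
v(x)=\min_{y\in K}\{g(y)+S_a(y,x)\}.
\end{equation}
\begin{itemize}
\item[i)] $v$ is the maximal subsolution equal to $g$ on $K$.
\item[ii)] $v$ is a solution in $(\G\setminus K)\cup\A_a$.
\item[iii)] If $K$ meets every null cycle, in particular if $a>c$, then $v$ is the only solution in $\G\setminus K$ equal to $g$ on $K$.
\item[iv)] If $K\subset\VV$, then for all $\ga\in\EN$ and $s\in[0,1]$
\begin{equation}\label{arc}
v(\ga(s))=\min\Big\{v(\ga(0))+\int_0^s\si_a^+,\ \ v(\ga(1))-\int_s^1\si_a^-\Big\}.
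\end{equation}
\end{itemize}
\end{Theorem}

\begin{proof}
i) Inequality \eqref{dom} holds for each $g(y)+S_a(y,\cdot)$, and hence for their minimum. Admissibility and $S_a(y,y)=0$ give $v=g$ on $K$. Maximality follows from Proposition \ref{distance}.

ii) Let $x\notin K$, and let $y$ be a minimizer in \eqref{HL}. A shortest curve from $y$ to $x$ is nonempty. It is calibrated by $v$, because $v(x)=v(y)+S_a(y,x)$. So a calibrated segment ends at $x$. By \eqref{null}, the same is true for every $x\in\A_a$. Lemma \ref{calibrated} now applies.

iii) Let $u$ be such a solution. We first check that it satisfies \eqref{dom} on every segment. If the segment misses $K$, this is Lemma \ref{dominated}. Otherwise, cut the segment at its first and last points in $K$. Lemma \ref{dominated} applies to the outer pieces and \eqref{admissible} to the middle one, degenerate pieces being omitted. Thus $u$ is a subsolution, and $u\le v$ by i).

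By \eqref{null}, $v-u$ is constant on each null cycle. The constant is zero, since the cycle meets $K$. So $v=u$ on $K\cup\A_a$, and Theorem \ref{comparison} gives $v\le u$.

iv) The inequality $\le$ follows from \eqref{dom}, and equality at $s=0,1$ is then clear. For $0<s<1$, put $x=\ga(s)$ and choose the shortest curve in ii) to be a path of $\XX_{\VV\cup\{x\}}$. Its last edge is either $\ga|_{[0,s]}$ or the inverse of $\ga|_{[s,1]}$. This edge is calibrated, so $v(x)$ equals one of the two terms.
\end{proof}

\section{Summary of the Main Results}\label{summary}

We can now state and prove the Main Theorem of \cite{SS}, keeping its numbering. The word {\it critical} refers to the level $a=c$.

\begin{Main}
Let $\G$ be a finite connected embedded network, and let $\HN$ satisfy {\rm(H1)--(H4)}.

\smallskip
\noindent{\rm I.} {\sc Global solutions.}
\begin{itemize}
\item[(i)] The value $c\ge a_0$ is the only $a\in\R$ for which \eqref{HJ} has global solutions. They are Lipschitz on $\G$.
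\item[(ii)] Every admissible trace $g$ on $\A_\XX$ is the trace of exactly one global critical solution. Conversely, every such solution has an admissible trace on $\A_\XX$.
\item[(iii)] On each arc this solution is given by \eqref{arc} with $a=c$, where $v(x)=\min_{y\in\A_\XX}\{g(y)+S_c(y,x)\}$ for $x\in\VV$.
\item[(iv)] Let $g$ be admissible on a closed set $\G'$ meeting every arc of $\A^*_\XX$. Then $\min_{y\in\G'}\{g(y)+S_c(y,\cdot)\}$ is the only critical solution in $\G\setminus\G'$ equal to $g$ on $\G'$. If $\G'\subset\A_\G$, it is a global solution.
\end{itemize}

\noindent{\rm II.} {\sc Subsolutions.}
\begin{itemize}
\item[(i)] For $a\ge c$ and $y\in\G$, the maximal subsolution with a given value at $y$ is a solution in $\G\setminus\{y\}$.
\item[(ii)] For $a=c$, it is a global solution if and only if $y\in\A_\G$.
\item[(iii)] All critical subsolutions $v$ are $C^1$ on $\A_\G\setminus\VV$ and have the same differential there. More precisely, for $\ga\in\A^*_\XX$,
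\[
v(\ga(s))=v(\ga(0))+\int_0^s\si_c^+\qquad\text{for }s\in[0,1].
\]
In particular, any two of them differ by a constant on such an arc.
\item[(iv)] Every trace on $\VV$ that is admissible at level $c$ extends to a critical subsolution of class $C^1(\G\setminus\VV)$. There is a critical subsolution $w$ of this class with $H_\ga(s,(w\circ\ga)'(s))<c$ on every arc such that $\ga((0,1))\cap\A_\G=\emptyset$.
\item[(v)] Let $a>c$, and let $g$ be admissible on a nonempty set $\VV'\subset\VV$. There is exactly one solution $v$ in $\G\setminus\VV'$ equal to $g$ on $\VV'$. It is a subsolution on all of $\G$. On each arc it is given by \eqref{arc}, where $v(x)=\min_{y\in\VV'}\{g(y)+S_a(y,x)\}$ for $x\in\VV\setminus\VV'$.
\item[(vi)] Let $a>c$, and let $g$ be admissible on a nonempty closed set $\G'$. Then $\min_{y\in\G'}\{g(y)+S_a(y,\cdot)\}$ is the only solution in $\G\setminus\G'$ equal to $g$ on $\G'$.
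\end{itemize}
\end{Main}

\begin{proof}
I. (i) By Proposition \ref{critical}, $c\ge a_0$, $\A_\G\ne\emptyset$, and there are no solutions for $a<c$. There are none for $a>c$, by Theorem \ref{comparison} with $K=\emptyset$. For $y\in\A_\G$, the function $S_c(y,\cdot)$ is a global solution by Theorem \ref{dirichlet} ii). Lipschitz continuity is part of Lemma \ref{dominated}.

(ii), (iii), (iv) Apply Theorem \ref{dirichlet} with $K=\A_\XX$ or $K=\G'$. Both sets meet every null cycle, and $(\G\setminus K)\cup\A_\G=\G$ whenever $K\subset\A_\G$. The converse in (ii) holds because solutions are subsolutions.

\smallskip
II. (i), (ii) The function in question is $S_a(y,\cdot)$ plus a constant. Theorem \ref{dirichlet} ii) with $K=\{y\}$ gives (i) and the ``if'' part of (ii). If $w$ is the strict subsolution of Proposition \ref{strict}, then $w-S_c(y,\cdot)$ attains its maximum at $y$. By Lemma \ref{test}, $S_c(y,\cdot)$ is therefore not a solution at $y$ when $y\notin\A_\G$.

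(iii) This follows from \eqref{null} and the continuity of $\si_c^+$.

(iv) An admissible trace on $\VV$ is a potential on $\XX$, so Lemma \ref{extension} applies. The second assertion is Proposition \ref{strict} i).

(v), (vi) Apply Theorem \ref{dirichlet} with $K=\VV'$ or $K=\G'$.
\end{proof}

\begin{Remark}
The distances $S_a$ and $S^\G_a$ of \cite{SS} are both represented here by $S_a$, as Proposition \ref{distance} allows. The empty path is excluded in the graph distance of \cite{SS}. This changes only diagonal values, and has no effect on \eqref{admissible} or on the formulae of the Main Theorem. The Dirichlet sets in II(v) and II(vi) must be nonempty, by I(i).

Our wording also corrects three slips in the December 2016 version of \cite{SS}.
\begin{itemize}
\item[a)] In I(iv), the summary there omits the condition $\G'\subset\A_\G$ for global solvability. The condition is present in the theorem of its Section 7 from which the item is quoted.
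\item[b)] In II(iii), the summary claims regularity on $\G\setminus\VV$ and does not specify the orientation of $\ga$. The corresponding theorem of its Section 7 claims regularity on $\A_\G\setminus\VV$, and its proof takes $\ga\in\A^*_\XX$.
\item[c)] For general subsets, \eqref{admissible} is printed with the arguments of the distance interchanged. The order used here is the one used there for vertices. By Proposition \ref{distance}, it is necessary for $g$ to be the trace of a subsolution.
\end{itemize}
To see that a) and b) are needed, take $\G=[0,2]$ with arcs $s\mapsto s$ and $s\mapsto1+s$, carrying the Hamiltonians $|p|$ and $|p|-1$ respectively. Then $c=0$ and $\A_\G=[0,1]$. The trace $g=0$ on $\G'=\G$ is admissible but is not a solution. The function $\max\{0,\frac12-|x-\frac32|\}$ is a critical subsolution that is not differentiable at $\frac32$.
\end{Remark}

\appendix
\section{}\label{appendix}

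\begin{proof}[Proof of Lemma \ref{slopes}]
Write $H=H_\ga$. We first note that the sets $\{H\le b\}\subset[0,1]\times\R$ are compact. Given $s_0$, choose $R>0$ such that $H(s,\pm R)>\max\{b,H(s,0)\}$ at $s=s_0$, and hence for $s$ near $s_0$. For these $s$, quasiconvexity gives $H(s,p)>b$ whenever $|p|\ge R$. Finitely many such neighborhoods cover $[0,1]$, which proves the claim. It follows that $\min_pH(s,p)$ is continuous in $s$.

i) If $a<a_\ga$, then $\min_pH(s,p)>a$ on some interval $[s_0-r,s_0+r]\subset(0,1)$. For continuous $f$ and large $k$, the function $f(s)-k(s-s_0)^2$ has an interior maximum on this interval. The subsolution test fails at that point. In particular, $a_\ga\le c_\ga$ for closed arcs, so $a_*\le a_0$.

ii) The set is a nonempty compact interval, and by (H3) its endpoints are exactly the points where $H(s,\cdot)=a$. Let $(s_n,a_n)\to(s,a)$ with $a_n\ge a_\ga$, and let $p$ be a limit point of the bounded sequence $\si^+_{a_n}(s_n)$. Then $H(s,p)=a$, so $p$ is an endpoint of $[\si_a^-(s),\si_a^+(s)]$. Every interior point $q$ of this interval satisfies $H(s_n,q)<a_n$ for large $n$, so $q\le p$. Therefore $p=\si_a^+(s)$. The argument for $\si^-_a$ is symmetric.

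If $b>a$, then $\si_a^+(s)$ is interior to the $b$-sublevel by (H3), so $\si_a^+(s)<\si_b^+(s)$. Finally, $\si_a^+\ge R$ on $[0,1]$ as soon as $a\ge\max_sH(s,R)$.

iii) If $a>a_\ga$, the interior $\{p\mid H(s,p)<a\}$ is nonempty for every $s$. Otherwise $a=a_\ga=a_0$, and by (H4) this interior is empty for every $s$.
\end{proof}

\end{document}
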